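\documentclass[prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sn}{{\sf n}}
\newcommand{\sm}{{\sf m}}
\newcommand{\RP}{{\cal R}_{\rm PII}}
\newcommand{\RR}{{\cal R}_{\rm RII}}

\begin{document}

\title{A Penrose Inequality for the Internal Energy of Black Holes:\\ Bounding the Thermodynamic Volume in AdS and Flat Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mann, Pourhassan and Dehghani have conjectured, on the evidence of examples, that the mass of a black hole bounds its thermodynamic volume, so that the Penrose ratio $\RP$ is never smaller than the reverse isoperimetric ratio $\RR$. We find a relation between these ratios that holds in general. A stationary anti-de Sitter (AdS) black hole in $D\ge4$ dimensions, with standard asymptotics and matter obeying the dominant energy condition, satisfies $\RP^{D-3}\ge1+(r_A/\ell)^2\,\RR^{D-1}$, where $r_A$ is the area radius and $\ell$ the AdS radius. Equivalently, its internal energy $M-PV$ obeys the asymptotically flat Penrose inequality. No further symmetry is assumed, and Schwarzschild--AdS saturates the bound. The proof converts the black hole into asymptotically flat initial data of energy $M-PV$ and then applies the recently announced flat spacetime Penrose inequality. For stationary black holes the result strengthens the AdS Penrose inequality, and it gives $\RP\ge\RR$ above an explicit size. We also show that $\RP\ge\RR$ is false in flat space, in particular for singly rotating Myers--Perry black holes in every $D\ge6$.
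\end{abstract}

\maketitle

\section{Mass, area, and thermodynamic volume}

The size of a black hole can be measured by its mass $M$, its horizon area $A$, or its volume. Penrose argued from cosmic censorship that the first of these bounds the second \cite{Penrose}. The third became a thermodynamic quantity with black hole chemistry, which treats a negative cosmological constant as a pressure $P=-\Lambda/8\pi=(D-1)(D-2)/16\pi\ell^2$ (we set $G=c=1$). For vacuum black holes the first law and Smarr relation are \cite{KRT,CGKP}
\begin{equation}\label{smarr}
dM=TdS+\Omega_i\,dJ_i+VdP,\qquad (D-3)M=(D-2)(TS+\Omega_iJ_i)-2PV .
\end{equation}
The mass is therefore an enthalpy, and the internal energy is $M-PV$ \cite{Dolan}.

It is convenient to turn all three quantities into lengths. With $\cA$ the area of the unit $(D-2)$-sphere, write
\begin{equation}
M=\frac{(D-2)\cA}{16\pi}\,r_M^{D-3},\qquad A=\cA\,r_A^{D-2},\qquad V=\frac{\cA}{D-1}\,r_V^{D-1}.
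\end{equation}
The Penrose inequality (PII) states that $\RP\equiv r_M/r_A\ge1$. Its AdS form \cite{Gibbons,EH} is
\begin{equation}\label{adsP}
r_M^{D-3}\ge r_A^{D-3}+r_A^{D-1}/\ell^2 .
\end{equation}
The reverse isoperimetric inequality (RII) of Cveti\v c, Gibbons, Kubiz\v n\'ak and Pope \cite{CGKP} states that $\RR\equiv r_V/r_A\ge1$. The RII and its conjectured rotating refinements \cite{AFH} bound $V$ from below.

An upper bound was proposed by Mann, Pourhassan and Dehghani \cite{MPD}. For asymptotically flat black holes, with $V$ defined by the limit $P\to0$, they conjectured the hierarchy
\begin{equation}\label{hier}
\RP\ge\RR\ge1 ,
\end{equation}
and named its first step, $r_M\ge r_V$, the thermo-volumetric inequality. They verified it for several exact solutions, noted exceptions such as black rings, and left its range of validity as an open problem. Earlier, Khodabakhshi, L\"u and Yang had proposed a Penrose-like bound containing $PV$ and the temperature for static, spherically symmetric black holes \cite{KLY}.

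The Penrose inequality itself has advanced quickly. A recent OpenAI preprint proves the asymptotically flat spacetime inequality in all dimensions \cite{OAIflat}, and companion preprints prove (\ref{adsP}) for initial data in $D=4$ \cite{OAIads}. These results cover dynamical black holes, but they do not involve the thermodynamic volume.

\section{Goals of this work}

We ask three questions. (i) Is there an upper bound on $V$ that holds without reference to a particular solution? (ii) How does it relate the PII to the RII? (iii) When is the hierarchy (\ref{hier}) true? Our main result answers the first two.

\medskip\noindent\textbf{Theorem 1.} \emph{Every stationary AdS black hole in $D\ge4$ satisfying (H1)--(H3) below obeys}
\begin{equation}\label{main}
M-PV\ \ge\ \frac{(D-2)\cA}{16\pi}\Big(\frac{A}{\cA}\Big)^{\frac{D-3}{D-2}},\qquad\text{\emph{that is,}}\qquad r_M^{D-3}\ \ge\ r_A^{D-3}+\frac{r_V^{D-1}}{\ell^2}.
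\end{equation}
\emph{Equality holds for Schwarzschild--AdS black holes of every size.}
\medskip

The horizon may be rotating, extremal or disconnected, and may have any topology. Compared with (\ref{adsP}), the area radius in the last term has been replaced by the larger volume radius.

The proof has one major external input. Put $n=D-1$. For initial data $(h,K)$ with $\Lambda=0$, the energy and momentum densities are
\[
16\pi\mu=R_h+(\tr K)^2-|K|^2,\qquad 8\pi j=\dv\Pi,\qquad \Pi=K-(\tr K)h .
\]
Our sign convention is $K=\nabla\sn$, with $\sn$ the future unit normal. A surface $\cS$ with outward unit normal $\nu$ and mean curvature $H$ has null expansions $\theta_\pm=\tr_\cS K\pm H$ and normal connection $\alpha=K(\nu,\cdot)|_{T\cS}$.

\medskip\noindent\textbf{Flat Penrose inequality} \cite{OAIflat}\textbf{.} \emph{Let $(h,K)$ be smooth, complete data on a connected oriented $n$-manifold, $n\ge3$, with nonempty compact boundary and one asymptotically flat end. Suppose that $\mu\ge|j|$, that $\theta_+\le0$ on the boundary, and that the infimum $A_{\min}$ of the areas of surfaces enclosing the whole boundary is positive. Then the invariant ADM mass, and hence the ADM energy, is at least $\frac{(n-1)\cA}{16\pi}(A_{\min}/\cA)^{(n-2)/(n-1)}$.}
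\medskip

We need this only for ends with $h_{ij}-\delta_{ij}=O(r^{2-n})$, $K_{ij}=O(r^{1-n})$ and $\mu,j=O(r^{-n-1})$, with the corresponding decay of all derivatives. It is a recent preprint result, and we use it as a black box. Our contribution is a construction, independent of it, of such data with energy arbitrarily close to $M-PV$ (Theorem 2).

Two earlier ideas lie behind the construction. Chru\'sciel and Ifsits found that, on a smooth null hypersurface, $\Lambda$ enters the mass formula multiplied by a renormalized volume \cite{CI}. Reducing an AdS Penrose inequality to a flat one is the strategy of \cite{OAIads}, where the energy removed is the area term $r_A^3/2\ell^2$. We remove the whole of $PV$, and we allow the null hypersurface to have caustics.

\section{The thermodynamic volume is swept out by a light sheet}

\subsection{Assumptions}

In this section and the next two we set $\ell=1$, so that $P=n(n-1)/16\pi$.

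\smallskip\noindent(H1) The metric $g$ solves Einstein's equations with $\Lambda<0$, and the matter obeys the dominant energy condition.

\smallskip\noindent(H2) The exterior together with its future horizon is $\mathbb R\times X$, where $X$ is a connected oriented $n$-manifold with one end and nonempty compact boundary. The vector $\xi=\partial_t$ is Killing, and $t$ is a time function with spacelike level sets. The metric extends smoothly across the horizon $\mathbb R\times\partial X$, which is null and non-expanding, and which future-directed causal curves cross only inward. Every point can be reached by a causal curve from infinity.

\smallskip\noindent(H3) In the end, with $q$ the unit round metric and $x^a=(t,y^A)$,
\begin{equation}\label{FG}
g=-(1+r^2)dt^2+\frac{dr^2}{1+r^2}+r^2q+r^{2-n}\,{\sf t}_{ab}\,dx^adx^b .
\end{equation}
Here ${\sf t}_{ab}$ is smooth in $(1/r,y)$, and at $r=\infty$ it is traceless: ${\sf t}_{tt}=q^{AB}{\sf t}_{AB}\equiv e(y)$.

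\smallskip
Condition (H3) is the Fefferman--Graham form for a round, non-rotating boundary. It covers the Kerr--Newman--AdS and Myers--Perry--AdS families, and excludes slowly decaying scalar hair. The mass is the usual one \cite{AD}, $M=\frac{n}{16\pi}\int e\,d\Omega$.

Let $X_R$ be the part of $X$ inside $r=R$, and let $\cA\bar r^{\,n-1}$ be the area of the sphere $r=R$. The thermodynamic volume is
\begin{equation}\label{Vdef}
V=\lim_{R\to\infty}\Big[\frac{\cA}{n}\,\bar r^{\,n}-F(R)\Big],\qquad F(R)=\int_{X_R}\sqrt{-g}\,d^nx .
\end{equation}
Since $F(R)$ is the flux of $\xi$, Stokes' theorem turns (\ref{Vdef}) into the Killing potential formula of \cite{KRT,MPD}, with the AdS reference sphere matched by area.

This matching is the one required by the Smarr relation. Normalize the Komar integral of $\xi$ so that it equals $TS+\Omega_iJ_i$ on the horizon. By (\ref{FG}) it equals $\cA R^n/8\pi+M+o(1)$ at $r=R$, and in vacuum the two values differ by $nF(R)/8\pi$. Using $\cA\bar r^{\,n}=\cA R^n+8\pi M/(n-1)+o(1)$, we recover (\ref{smarr}).

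\subsection{The light sheet}

Let $u(x)$ be the earliest time at which a signal leaving the boundary sphere $t=0$ can arrive over $x\in X$. The conformal boundary is static and $\xi$ is Killing. The causal future of that sphere is therefore the closed set $t\ge u$, and its chronological future is the open set $t>u$. In particular $u$ is continuous.

The graph $t=u$ is our light sheet. It is smooth near infinity, and is ruled by ingoing null geodesics $c_y$ labelled by their starting points $y\in S^{n-1}$. We normalize their tangents by $g(k,\xi)=-1$, and use the same symbol $c_y$ for the projection to $X$.

Each generator is followed until it leaves the sheet or reaches the horizon, which it meets transversally. Before this endpoint it has no focal point and meets no other generator. On $X_R$ the normalization bounds $dt(k)$ from below, so the affine lengths are uniformly bounded. They are upper semicontinuous in $y$ because the sheet is closed.

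Let $\lambda$ be the affine parameter increasing outward, and write the area element as $\sigma\,d\Omega=\varrho^{n-1}d\Omega$. Put $\theta=\partial_\lambda\ln\sigma$. This is positive near infinity, and the Raychaudhuri equation keeps it positive further in. Thus $\sigma$ decreases inward.

The flux of $\xi$ through the sheet is $\sigma\,d\lambda\,d\Omega$, and the endpoints have measure zero in $X$. Hence
\begin{equation}
F(R)=\int I_R(y)\,d\Omega,\qquad I_R(y)=\int_{c_y\cap X_R}\sigma\,d\lambda .
\end{equation}

\subsection{Behavior near infinity}

All error estimates here hold with angular derivatives. Solving the eikonal equation in (\ref{FG}) gives $u=u_0(r)+O(r^{-n-1})$. The angles drift by $O(r^{-n-1})$ along a generator, and
\[
\frac{dr}{d\lambda}=1+\frac e2\,r^{-n}+O(r^{-n-1}),\qquad \varrho=r\Big[1+\frac{e\,r^{-n}}{2(n-1)}+O(r^{-n-1})\Big].
\]
The terms in $e$ cancel in $d\varrho/d\lambda$, so that
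\begin{equation}\label{rho}
\frac{d\varrho}{d\lambda}=1+O(r^{-n-1}),\qquad V=\lim_{R\to\infty}\int\Big(\frac{\varrho^n}{n}-I_R\Big)d\Omega .
\end{equation}

Fix $\delta>0$ and a large radius $R_0$. The function $I_{R_0}$ is bounded and upper semicontinuous, so there is a smooth $\hat I>I_{R_0}$ with $\int(\hat I-I_{R_0})d\Omega<\delta$. For $R\ge R_0$ define the smooth functions
\[
\hat I_R=\hat I+(I_R-I_{R_0}),\qquad p_R=\hat I_R/\sigma|_{r=R}.
\]
By (\ref{rho}), $\hat I_R=\varrho^n/n-v(y)+O(1/R)$, where $v$ is smooth and $\int v\,d\Omega\ge V-\delta$.

Let $\cS$ be the section $r=R$ of the sheet. Let $\bar k$ be its second future null normal, with $g(k,\bar k)=-2$ and expansion $\bar\theta$. The product $\theta\bar\theta$ is the squared norm of the mean curvature vector of $\cS$. Its component tangent to the hypersurface $r=R$ is $O(R^{-n})$, and is negligible when squared. Its radial component is obtained by applying $\sqrt{1+r^2}\,\partial_r$ to the logarithm of the area element. This gives the first of
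\begin{align*}
\theta\bar\theta&=(n-1)^2\Big[1+R^{-2}-\frac{n\,e}{n-1}R^{-n}+O(R^{-n-1})\Big],\\
n(n-1)\,\theta p_R&=(n-1)^2\big[1-n\,v\,R^{-n}+O(R^{-n-1})\big],
\end{align*}
and the second follows from (\ref{rho}). Subtracting, we find
\begin{equation}\label{aspect}
\theta=\frac{n-1}{R}\big[1+O(R^{-n})\big],\qquad
\bar\theta-n(n-1)p_R=\frac{n-1}{R}\Big[1-\frac{\sm(y)}{R^{n-2}}+O(R^{1-n})\Big],
\end{equation}
where $\sm=ne/(n-1)-nv$. These are the expansions of a large sphere in an asymptotically \emph{flat} spacetime with mass aspect $\sm$, and
\begin{equation}\label{energy}
\frac{n-1}{16\pi}\int\sm\,d\Omega=M-P\int v\,d\Omega\ \le\ M-PV+P\delta .
\end{equation}
We also read off from (\ref{FG}) that the metric of $\cS$ is $\gamma=R^2[q+O(R^{-n})]$, and that its normal connection in the frame $(\bar k,k)$ has components $\alpha_A=O(R^{1-n})$.

The next task is to realize the subtraction in (\ref{aspect}) on actual initial data.

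\section{A rapidly contracting slice removes the cosmological constant}

Fix $R$, and let $s\in[0,s_*(y)]$ be the affine parameter along $c_y$, measured inward from $\cS$. Given $\tau>0$, call a smooth function $\phi$ \emph{admissible} at a point if $t-\phi$ has a timelike gradient there and increases to the future, and the graph $t=\phi$ has $\tr K<-\tau$. We shall build an admissible $\phi$ on all of $X_R$ whose graph hugs the light sheet.

\subsection{Barriers at the caustics}

For each $y$, delay the sheet at the point $y'\in\cS$ by a time $\eta(1-y\cdot y')$, where $\eta>0$ is small. The ingoing null congruence normal to the delayed sphere still contains $c_y$. At $s=0$ its second fundamental form exceeds that of the sheet by a positive definite tensor $\eta Q$.

This congruence has no focal point on $c_y$, even at the endpoint. Indeed, the index form of $\cS$ is nonnegative on $[0,s_*]$, whereas a Jacobi field $Y$ of the new congruence vanishing at some $s_1\le s_*$ would give it the value $-\eta Q(Y(0),Y(0))<0$.

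The new congruence therefore defines a smooth solution $u_y(x)$ of the eikonal equation. It is jointly smooth in $(y,x)$ near the compact set ${\cal G}=\{(y,x):x\in c_y\cap X_R\}$. Its rays start in the causal future of the boundary sphere, and all but $c_y$ start in the chronological future. Hence
\begin{equation}\label{barrier}
u_y(x)\ge u(x),\quad\text{with equality exactly on }{\cal G}.
\end{equation}
In particular $u=\min_yu_y$ is Lipschitz.

Call $x$ \emph{regular} if it lies on only one generator $c_{y(x)}$ and is not a focal point. Regular points form an open set on which $u$ and $y(x)$ are smooth. At such a point the minimum in $y$ is nondegenerate. To see this, note that the transverse Hessian of $u_y-u$ in $x$ is the difference of two solutions of one Riccati equation. It is nondegenerate at $s=0$, and remains so because the Wronskian is conserved. Since $u_y-u$ vanishes to second order on $y=y(x)$, the Hessian in $y$ has the same rank.

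Almost every point of $\partial X$ is regular. Wherever $u|_{\partial X}$ is differentiable, (\ref{barrier}) makes each arriving generator normal to the section $t=u$ of the horizon. Only one null normal is transverse to the horizon, so the generator is unique. The focal points are critical values of the map sending $y$ to the point where $c_y$ crosses the horizon, and have measure zero by Sard's theorem.

Let ${\cal Y}$ be the open set of $y$ for which $c_y$ ends at a regular point of $\partial X$, and put $\sigma_*(y)=\sigma(s_*(y),y)$. The horizon is non-expanding, so $\int_{\cal Y}\sigma_*d\Omega=A$. Choose, independently of $R$, a cutoff $\chi\in C_c^\infty({\cal Y})$ with
\begin{equation}\label{chi}
0\le\chi\le1,\qquad \int\chi\,\sigma_*\,d\Omega\ge A-\delta .
\end{equation}
Let $Z\subset X_R$ be the union of the sphere $r=R$ and the generators with $y\in\operatorname{supp}\chi$. It is a compact set of regular points.

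\subsection{The slice}

Let $k_y$ be the tangent field of the delayed congruence and $\sigma_\eta(s,y)$ its area element along $c_y$. Define $p(s,y)$ by
\begin{equation}\label{p}
\sigma_\eta\,p=\hat I_R(y)-(1+\eta)\int_0^s\sigma_\eta\,ds' .
\end{equation}
We have $\hat I_R>I_R$, and $\sigma_\eta\to\sigma$ uniformly as $\eta\to0$. We can therefore fix $\eta$ so that $p>0$ on ${\cal G}$. Note that $p(0,y)=p_R$. Near ${\cal G}$ set
\[
W(y,x)=\frac12\int_0^{s}\frac{ds'}{p(s',y)^2},\qquad \phi_y=u_y-\tau^{-2}W,
\]
where $s$ is the affine parameter of $x$ in the delayed congruence.

The gradient of $t-\phi_y$ is $-k_y+\tau^{-2}\nabla W$, and its square is $-(\tau p)^{-2}[1+O(\tau^{-2})]$. For large $\tau$ the graph is thus spacelike, with
\begin{equation}\label{normal}
\sn=\tau p\,k_y+O(\tau^{-1}),\qquad \tr K=\tau\dv(p\,k_y)+O(\tau^{-1}).
\end{equation}
By (\ref{p}), $\dv(p\,k_y)=-(1+\eta)$ on ${\cal G}$. So the $\phi_y$ are admissible on a fixed compact neighborhood ${\cal U}$ of ${\cal G}$ for all large $\tau$. Define
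\[
\phi(x)=\min\{\phi_y(x):(y,x)\in{\cal U}\}.
\]
By (\ref{barrier}), for large $\tau$ the minimum is attained in the interior of ${\cal U}$. Hence $\phi$ is continuous, and is touched from above at every point by an admissible function.

Near $Z$ the minimum is unique and nondegenerate. There $\phi$ is smooth, and the implicit function theorem gives, with derivatives,
\begin{equation}\label{phi}
\phi=u-\tau^{-2}W(y(x),x)+O(\tau^{-4}).
\end{equation}
It has the gradient of the minimizing $\phi_y$ and no larger a Hessian, so it is admissible there. At $r=R$ we have $W=0$, and so $\phi=u$ exactly.

We smooth $\phi$ elsewhere by Richberg's regularized minimum \cite{Richberg}. Fix a smooth function $f$ with $f(z)=0$ for $z\le-1$, $f(z)=z$ for $z\ge1$, and $f''>0$ in between. Put $f_\beta(z)=\beta f(z/\beta)$.

\medskip\noindent\textbf{Lemma 1.} \emph{There is a smooth function, admissible on all of $X_R$, that equals $\phi$ near $Z$.}

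\smallskip\noindent\emph{Proof.} Call a smooth function on $X_R$ \emph{$c$-good} if it is admissible wherever it is at most $\phi+c$. We claim that if $\psi_1,\psi_2$ are $c$-good, then $\psi=\psi_1-f_\beta(\psi_1-\psi_2)$ is $c/2$-good for small $\beta$.

Only the region $|\psi_1-\psi_2|\le\beta$ needs checking. Where $\psi\le\phi+c/2$ in this region, both functions are admissible. The gradient $d\psi$ is a convex combination of theirs, so the condition on the gradient persists. The mean curvature is affine in the Hessian, with a positive definite coefficient $a^{ij}$. Writing $w=d\psi_1-d\psi_2$, we therefore have
\[
\tr K=\Psi(f_\beta',x)-f_\beta''\,a^{ij}w_iw_j .
\]
Here $\Psi$ is continuous and independent of $\beta$, and $\Psi<-\tau$ if $f_\beta'\in\{0,1\}$ or $w=0$. On the compact set where $\Psi\ge-\tau$, both $|w|$ and $\beta f''_\beta$ are bounded away from zero, so the last term dominates for small $\beta$. This proves the claim.

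Take a compact neighborhood $Z'$ of $Z$ near which $\phi$ is smooth and admissible. Choose a smooth $\psi_0\ge\phi$ with equality exactly on $Z'$. It is $c$-good for small $c$.

At each $x$ outside the interior of $Z'$, take an admissible function touching $\phi$ from above. Add a quartic term, and extend it to $X_R$ so that it exceeds $\phi$ away from $x$. After a small constant is subtracted, it is $c$-good for some $c>0$, lies below $\phi$ near $x$, and lies strictly above $\phi$ near $Z$.

Finitely many of these functions, together with $\psi_0$, have minimum at most $\phi$ everywhere. Combine them one at a time using the claim. The result is good and at most $\phi$, hence admissible everywhere. For small $\beta$ it equals $\psi_0=\phi$ near $Z$. $\square$
\medskip

Let $(\Sigma,h,K)$ be the graph of this function. Its outer boundary is $\cS$. Its inner boundary is a smooth section of the horizon, on which $\theta_+=0$.

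\subsection{Removing $\Lambda$}

We use the familiar exchange of $\Lambda$ for mean curvature,
\begin{equation}
\tilde K=K-b\,h,\qquad b=\frac{n}{2\tau}.
\end{equation}
Regard $(h,\tilde K)$ as data with $\Lambda=0$. If $\mu_0,j_0$ are the densities of the original matter, the constraints give
\[
j=j_0,\qquad 16\pi\mu=16\pi\mu_0-n(n-1)-2(n-1)b\tr K+n(n-1)b^2 .
\]
Since $\tr K<-\tau$, the third term exceeds $n(n-1)$, and (H1) gives $\mu>|j|$. The shift lowers both null expansions by $(n-1)b$ and leaves $\alpha$ unchanged. The inner boundary thus has $\theta_+<0$.

A boost of the normal frame by a positive function $B$ acts on boundary data as
\[
(\theta_+,\theta_-,\alpha)\mapsto(B\theta_+,\ \theta_-/B,\ \alpha+d\ln B).
\]
On $\cS$ we have $\sn-\nu=Bk$ and $\sn+\nu=\bar k/B$, where $B=2\tau p_R[1+O(\tau^{-2})]$ by (\ref{phi}). After boosting by this $B$, the shifted data on $\cS$ have the connection of the frame $(\bar k,k)$, and as $\tau\to\infty$ their expansions tend to
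\begin{equation}\label{limit}
\bar\theta-(n-1)bB\ \to\ \bar\theta-n(n-1)p_R,\qquad -\theta-(n-1)b/B\ \to\ -\theta .
\end{equation}
This is the subtraction in (\ref{aspect}).

\subsection{No area is lost}

On $\Sigma$ consider the $(n-1)$-form $\varpi=\chi\,\sigma_*\,d\Omega$, pulled back by $y(x)$ and extended by zero. It is smooth, closed and supported in $Z$, and by (\ref{chi}) its flux is at least $A-\delta$.

As a spacetime form, $\varpi$ annihilates $\xi$ and $k$, and $\xi\wedge k$ is a unit bivector. Its dual is therefore $\pm(\chi\sigma_*/\sigma)\,\xi\wedge k$, and
\[
|\varpi|_h^2=\Big(\frac{\chi\sigma_*}{\sigma}\Big)^2\Big[2\,g(\sn,\xi)\,g(\sn,k)+g(\sn,k)^2\,g(\xi,\xi)\Big].
\]
By (\ref{phi}), $g(\sn,\xi)=-\tau p$ and $g(\sn,k)=-1/(2\tau p)$, up to relative errors $O(\tau^{-2})$. Since $\sigma_*\le\sigma$,
\begin{equation}\label{calib}
|\varpi|_h\le1+O(\tau^{-2})\ \text{ on }\Sigma,\qquad |\varpi|_h=O(R^{1-n})\ \text{ near }\cS .
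\end{equation}

\section{The internal energy is an ADM energy}

\subsection{An asymptotically flat end}

Measure lengths in units of $R$, and put $\varepsilon=R^{2-n}$. By (\ref{aspect}), the limiting data (\ref{limit}) on $\cS$ are
\begin{equation}\label{inner}
\gamma=q+o(\varepsilon),\quad H=(n-1)\big(1-\tfrac12\varepsilon\sm\big)+o(\varepsilon),\quad \tr_\cS K=-\tfrac12(n-1)\varepsilon\sm+o(\varepsilon),\quad \alpha=o(\varepsilon).
\end{equation}
We attach a weak-field version of the quasi-spherical ends of Bartnik and of Shi and Tam \cite{BST}. On $z\ge1$ take
\begin{gather*}
h=\frac{dz^2}{1-\varepsilon m\,z^{2-n}}+z^2q+\chi_0(z)(\gamma-q),\qquad
K=\frac{\varepsilon\,\sm}{2}\,z^{1-n}\big[(n-2)dz^2-z^2q\big],\\
m(z,y)=\exp\Big(\frac{\ln z}{n-1}\,\Delta_q\Big)\sm+\delta\Big(2-\frac1z\Big).
\end{gather*}
The cutoff $\chi_0$ equals one near $z=1$ and vanishes for $z\ge2$.

To first order in $\varepsilon$ the scalar curvature is $\varepsilon z^{-n}[(n-1)z\,\partial_zm-\Delta_qm]$. To the same order $\Pi=\frac12(n-1)\varepsilon\,\sm\,z^{1-n}dz^2$, which is divergence-free in flat space for any $\sm(y)$. Hence
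\[
16\pi\mu=(n-1)\,\varepsilon\delta\,z^{-n-1}+\dots,\qquad j=0+\dots,
\]
where the dots stand for terms $O(\varepsilon^2z^{2-2n})$ and terms $o(\varepsilon)$ supported in $z\le2$. Since $2n-2\ge n+1$, we have $\mu>|j|$ throughout the end for large $R$.

The end has the falloff listed after the flat Penrose inequality. In the original units its energy is, by (\ref{energy}),
\begin{equation}\label{ADM}
E_{\rm ADM}=\frac{n-1}{16\pi}\int(\sm+2\delta)\,d\Omega\ \le\ M-PV+\Big(P+\frac{(n-1)\cA}{8\pi}\Big)\delta .
\end{equation}

At $z=1$ the end induces the metric $\gamma$ exactly. Its other boundary data agree with (\ref{inner}) up to $o(\varepsilon)$, except that $H$ is smaller by $\frac12(n-1)\varepsilon\delta$. Writing $[\,\cdot\,]$ for the inner value minus the outer value, we conclude that for large $R$
\begin{equation}\label{corner}
[H]>\sqrt{[\tr_\cS K]^2+|[\alpha]|^2}.
\end{equation}
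Fix such an $R$, then $\eta$, and then take $\tau$ large. By (\ref{limit}), the inequality still holds with the boosted data of $(\Sigma,h,\tilde K)$ on the inner side.

\subsection{Gluing}

Inequality (\ref{corner}) is invariant when both sides are boosted together. It thus holds for the unboosted data of $\Sigma$, provided the end is boosted by $1/B$. We achieve this by bending the end.

Embed a neighborhood of its boundary in the spacetime $-dt^2+h+2tK+t^2L$. At $t=0$ the spatial part of the Einstein tensor is $L-(\tr L)h$ plus terms independent of $L$. We can therefore choose $L$ to make it equal to $8\pi\,j\otimes j/\mu$. The source is then dust with positive density and timelike velocity. By continuity, every spacelike hypersurface in a small neighborhood of $\cS$ has $\mu>|j|$.

Let $\zeta$ be the distance from $\cS$, and replace the slice $t=0$ by
\[
t=-\tanh(\ln B)\,\psi(\zeta),\qquad \psi(0)=0,\quad \psi'(0)=1,\quad |\psi'|\le1,
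\]
with $\psi$ supported in a thin collar. This slice is spacelike, and has the same boundary with the required boost.

The remaining corner is of the type studied in \cite{corners}. Because our inequalities are strict, it can be smoothed locally.

\medskip\noindent\textbf{Lemma 2.} \emph{Two data sets with $\mu>|j|$ that induce the same metric on a common boundary $\cS$, and satisfy (\ref{corner}) there, can be joined to smooth data with $\mu>|j|$. The change is confined to a thin collar, and $h$ changes arbitrarily little in $C^0$.}

\smallskip\noindent\emph{Proof.} Write $h_\pm=d\zeta^2+\gamma_\pm(\zeta)$, where $\zeta$ is the signed distance and $+$ denotes the outer side. Extend both data sets smoothly across $\zeta=0$. Then $\gamma_+-\gamma_-=\zeta\,\Theta$ with $\Theta$ smooth. Put
\[
h=d\zeta^2+\gamma_-+f_\beta(\zeta)\,\Theta,\qquad K=K_-+f_\beta'(\zeta)\,(K_+-K_-).
\]
These agree with the given data for $|\zeta|\ge\beta$. The only unbounded terms in the constraints come from $-2\partial_\zeta H$ in $R_h$ and from $\partial_\zeta\Pi(\partial_\zeta,\cdot)$ in $\dv\Pi$. For $|\zeta|\le\beta$,
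\[
8\pi(\mu,j)=f_\beta''\,\Big\{\big([H],\,-[\Pi(\partial_\zeta,\cdot)]\big)+O(\beta)\Big\}+\Phi(f'_\beta,y)+O(\beta).
\]
Here $\Phi$ is continuous and independent of $\beta$. At $f'_\beta=0$ and $f'_\beta=1$ it equals $8\pi(\mu,j)$ for the inner and outer data on $\cS$.

The norm of $[\Pi(\partial_\zeta,\cdot)]$ is the right side of (\ref{corner}), so the braces lie inside the open convex cone $\mu>|j|$. So does $\Phi$ when $f_\beta'$ is near $0$ or $1$. For other values of $f_\beta'$, the factor $f''_\beta$ is of order $1/\beta$ and the first term dominates. $\square$
\medskip

It remains to bound $A_{\min}$. Extend $\varpi$ over the end as the form $\chi\sigma_*d\Omega$. The angular part of the metric there, including the bent collar, is at least $R^2q/2$ in the original units, and the cross terms are negligible when the collar is thin. The norm of $\varpi$ is therefore $O(R^{1-n})$ on the end.

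The two pull-backs of $\varpi$ to $\cS$ agree, so it is weakly closed. Mollifying it near $\cS$, where its norm is small, makes it smooth and preserves its flux. By (\ref{calib}) and Stokes' theorem, every enclosing surface has area at least $(A-\delta)/[1+O(\tau^{-2})]$. Since $\delta$ is arbitrary, this and (\ref{ADM}) prove the following.

\medskip\noindent\textbf{Theorem 2.} \emph{Under (H1)--(H3), for every $\delta>0$ there are smooth, complete, asymptotically flat initial data on $X$ with $\Lambda=0$, with $\mu>|j|$, and with $\theta_+<0$ on the boundary, such that}
\[
E_{\rm ADM}\le M-PV+\delta,\qquad A_{\min}\ge A-\delta .
\]

Applying the flat Penrose inequality and letting $\delta\to0$ proves Theorem 1. For Schwarzschild--AdS one has $r_V=r_A$, and (\ref{main}) is the equation for the horizon radius.

Even without \cite{OAIflat}, Theorem 2 gives an upper bound on the volume. The positive energy theorem for data with trapped boundary, valid for $3\le n\le7$ \cite{LLU}, yields
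\begin{equation}\label{pos}
PV\le M\qquad(4\le D\le8).
\end{equation}

\section{In AdS the Penrose ratio controls the reverse isoperimetric ratio}

We now restore $\ell$. Dividing (\ref{main}) by $r_A^{D-3}$ gives
\begin{equation}\label{ratios}
\RP^{D-3}\ \ge\ 1+\frac{r_A^2}{\ell^2}\,\RR^{D-1}.
\end{equation}

To compare this with (\ref{adsP}) we need the RII. It follows from the same light sheet by a standard focusing argument, which we record for completeness and do not claim as new. See \cite{static} for related static results and \cite{Kumar} for another approach.

The Raychaudhuri equation makes $\varrho$ concave in $\lambda$, so (\ref{rho}) gives $d\varrho/d\lambda\ge1$. Hence $I_R\le(\varrho^n-\varrho_*^n)/n$, where $\varrho_*$ is the value at the endpoint, and $V\ge\frac1n\int\varrho_*^n\,d\Omega$. Since $\int\varrho_*^{n-1}d\Omega\ge A$, H\"older's inequality gives $r_V\ge r_A$.

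Let $M_0(A)$ and $V_0(A)$ be the mass and volume of the Schwarzschild--AdS black hole of area $A$. The RII and Theorem 1 combine into
\begin{equation}\label{two}
0\ \le\ P\,\big(V-V_0(A)\big)\ \le\ M-M_0(A).
\end{equation}
The AdS Penrose inequality says only that the right side is nonnegative. By (\ref{two}), any excess of volume must be paid for by an excess of mass.

The gain can be large. For Kerr--AdS in $D=4$ with $\ell=1$, the standard expressions \cite{CGKP} give
\[
r_A^2=\frac{r_+^2+a^2}{1-a^2},\qquad M=\frac{r_A^2(1+r_+^2)}{2r_+(1-a^2)},\qquad M-PV=\frac{r_A^2}{2r_+}\Big[1+\frac{a^2(1+r_+^2)}{2(1-a^2)}\Big].
\]
The last expression is at least $r_A/2$, as Theorem 1 requires. As $a\to1$ at fixed $r_+$, the bound (\ref{adsP}) accounts for a vanishing fraction of the mass, whereas (\ref{main}) accounts for one half.

For vacuum black holes we may also eliminate $V$ with the Smarr relation. This gives a bound on the conventional thermodynamic variables alone,
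\[
TS+\Omega_iJ_i\ \le\ \frac{D-1}{D-2}\,M-\frac{\cA}{8\pi}\,r_A^{D-3}.
\]

We turn to the hierarchy. If $r_M\ge\ell$, then $r_V^{D-1}\le\ell^2r_M^{D-3}\le r_M^{D-1}$, a step that needs only (\ref{pos}). Alternatively, (\ref{ratios}) gives $\RP\ge\RR$ as soon as $r_A^2/\ell^2$ is at least the maximum of $x^{-2}-x^{1-D}$ over $x>0$. That maximum is attained at $x^{D-3}=(D-1)/2$, and we obtain the following.

\medskip\noindent\textbf{Corollary.} \emph{Under (H1)--(H3), the hierarchy $\RP\ge\RR\ge1$ holds whenever}
\begin{equation}\label{size}
r_M\ge\ell\qquad\text{\emph{or}}\qquad \frac{r_A^2}{\ell^2}\ \ge\ \frac{D-3}{D-1}\Big(\frac{2}{D-1}\Big)^{\frac{2}{D-3}} .
\end{equation}

The threshold is $4/27$ in $D=4$ and $1/4$ in $D=5$. It always lies below $(D-3)/(D-1)$, the value above which Schwarzschild--AdS has positive specific heat.

\section{The thermo-volumetric inequality fails in flat backgrounds}

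As $\ell\to\infty$ the volume drops out of (\ref{main}). This is not a weakness of the method, since in flat space the mass does not bound the volume.

Consider first a Myers--Perry black hole with arbitrary spins, and put $x_i=a_i^2/r_+^2$. The known mass and volume \cite{CGKP} are
\[
r_M^{D-3}=r_+^{D-3}\prod_i(1+x_i),\qquad r_V^{D-1}=r_+^{D-1}\Big(1+\frac{\sum_ix_i}{D-2}\Big)\prod_i(1+x_i).
\]
The thermo-volumetric inequality is therefore equivalent to
\begin{equation}\label{MP}
\prod_i(1+x_i)^{\frac{2}{D-3}}\ \ge\ 1+\frac{\sum_ix_i}{D-2}.
\end{equation}
For $D=4,5$ the exponent is at least one, and (\ref{MP}) always holds.

For $D\ge6$ the function $(1+x)^{2/(D-3)}$ is strictly concave and sublinear, with initial slope greater than $1/(D-2)$. It thus crosses $1+x/(D-2)$ at exactly one point $x_D>0$. If every $x_i\le x_D$, multiplying the one-variable inequalities proves (\ref{MP}).

With a single spin, on the other hand, (\ref{MP}) fails for all $x>x_D$, and $r_V/r_M\to\infty$ as $x\to\infty$. These are regular black holes of positive temperature. For example, $x_7=15$, and in $D=6$ the choice $x=63$ makes the two sides of (\ref{MP}) equal to $16$ and $16.75$. This corrects the statement in \cite{MPD} that the singly rotating family obeys the hierarchy in every dimension.

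Ordinary matter violates the inequality in $D=4$ as well. Surround a black hole by a cloud with zero radial pressure:
\[
g=-e^{-2\varsigma}U\,dt^2+\frac{dr^2}{U}+r^2q,\qquad U=1-\frac{2m(r)}r+\frac{r^2}{\ell^2},\qquad \varsigma(r)=\int_r^\infty\frac{m'}{rU}\,dr .
\]
Let $m$ rise smoothly from $M/2$ to $M$ across $L\le r\le2L$, where $4M\le L\le\ell$. The ratio of tangential pressure to density is $(m/r+r^2/\ell^2)/2U$, which lies in $[0,1]$, so the dominant energy condition holds.

Since $U\le5$ in the cloud, $\varsigma\ge M/20L$ for $r\le L$. Definition (\ref{Vdef}) then gives
\[
V=\frac{4\pi}{3}r_+^3+4\pi\int_{r_+}^\infty r^2\big(1-e^{-\varsigma}\big)dr\ \ge\ \frac{4\pi}{3}L^3\big(1-e^{-M/20L}\big).
\]
This grows like $ML^2$, uniformly in $\ell$. In the flat limit $V$ is thus unbounded at fixed $M$. Taking $L=\ell\gg M$ shows that the corollary needs some size condition, and that $V\le M/P$ has the right order of magnitude even for small black holes.

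\section{Concluding remarks and outlook}

Our results may be summarized as follows.
\begin{enumerate}
\item A stationary AdS black hole can be converted into asymptotically flat initial data whose energy is at most $M-PV$ and whose enclosing area is at least $A$, up to arbitrarily small errors.
\item Given the flat Penrose inequality \cite{OAIflat}, the internal energy obeys the sharp bound (\ref{main}). This relates the Penrose and reverse isoperimetric ratios through (\ref{ratios}), and bounds the thermodynamic volume from above.
\item The hierarchy of \cite{MPD} holds in AdS under either condition in (\ref{size}). In flat space it fails for vacuum black holes in every $D\ge6$, and for black holes with matter in $D=4$.
\end{enumerate}

Our hypotheses imply $\RR\ge1$, so we have said nothing about the stability of superentropic black holes. They also leave out scalar fields that violate the dominant energy condition, such as those of gauged supergravity. Because the proof proceeds by approximation, it does not show that Schwarzschild--AdS is the only case of equality. Nor do we claim that the thresholds in (\ref{size}) are optimal.

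It would be natural to retain charge and angular momentum in the construction. This would test whether $M-PV$ is always at least the mass of the asymptotically flat Kerr--Newman black hole with the same area and charges.

\end{document}
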